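\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,textcomp}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary\,A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\No}{\textnumero\,}
\newcommand{\CA}{Condition~$\mathbf{(A)}$}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1.}}

\title{Equations of smooth Fano 3-folds that fail Condition $(\mathbf{A})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, member by member, the smooth Fano 3-folds on which some finite abelian group acts without fixed points. Abban, Cheltsov, Kishimoto and Mangolte did this for $67$ of the $105$ deformation families, and we treat the other $38$. Each of these contains members with no such action, and the general member has such an action in exactly six of them.
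\end{abstract}

\maketitle

We work with projective varieties over $\CC$, and $\omega$ denotes a primitive cube root of unity.

\section{Introduction}

Whether a finite abelian group has a fixed point on a smooth variety depends only on the equivariant birational class of the action \cite[Proposition~A.4]{RY}. The absence of such points is the first obstruction to equivariant unirationality \cite{CTZ}. Let us call a finite abelian group \emph{pointless} on a variety if it acts without fixed points. A smooth variety $X$ satisfies \CA{} if $\Aut(X)$ has no pointless subgroup. Otherwise, we say that $X$ \emph{fails}.

Abban, Cheltsov, Kishimoto and Mangolte \cite{ACKM} divided the $105$ deformation families of smooth Fano 3-folds into three lists. In $35$ families every member satisfies \CA, in $32$ families every member fails, and each of the remaining $38$ families has at least one member that fails. For these $38$ families, their theorem does not tell which members fail, or whether any member satisfies \CA. We answer both questions, so that \CA{} is decided for every smooth Fano 3-fold.

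The answer requires some notation. A system of \emph{weights} assigns to every coordinate an element of a finite abelian group $M$. It defines a diagonal action of the dual group of $M$. The letters
$$
a,b,c;\qquad s,t;\qquad e,e';\qquad o
$$
stand for independent elements of orders $2$, $3$, $4$ and $8$, respectively. We also use the following groups.
\begin{itemize}
\item The group $G(\lambda_1,\ldots,\lambda_n)\subset\PGL_{2n}$ is generated by $(x_j,y_j)\mapsto(\lambda_jy_j,\lambda_jx_j)$ and $(x_j,y_j)\mapsto(x_j,-y_j)$, where $1\leqslant j\leqslant n$. In particular, $K=G(1)$ is the Klein subgroup of $\PGL_2$.
\item The group $E\simeq(\ZZ/2)^3$ acts on the quadric $Q=\{x_1^2+\cdots+x_5^2=0\}$ by changing the signs of an even number of the coordinates $x_1,\ldots,x_4$.
\item The group $D\subset\PGL_3$ consists of sign changes, the group $H\subset\PGL_3$ is generated by $\diag(1,\omega,\omega^2)$ and a cyclic permutation, and $r_n\in\SO_3$ is a rotation of order $n$. They act on $\PP^2\times\PP^2$ through $g\mapsto(g,{}^tg^{-1})$, and $\iota$ is the involution $(x,y)\mapsto(y,x)$. All of them preserve $W=\{x\cdot y=0\}$.
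\end{itemize}
When $X$ is a double cover, $S=\{f=0\}$ is its branch surface.

\begin{mtheorem*}
Let $X$ be a smooth Fano 3-fold in one of the $38$ families listed below. Then $X$ fails \CA{} if and only if, in suitable coordinates, it has the property listed for its family.
\end{mtheorem*}

In every entry, the text before the colon describes the smooth members, and the text after it is the property.

\begin{description}
\item[\No 1.1] Double covers of $\PP^3$ branched over a sextic: $f$ has weight $0$ for one of
\begin{gather*}
(0,a,b,a+b),\quad (0,a,s,a+s),\quad (0,a,s,2s),\quad (0,a,s,a+2s),\\
(0,s,2s,t),\quad (0,s,t,s+t),\quad (0,a,b,s).
\end{gather*}

\item[\No 1.2] (i) Quartics in $\PP^4$: the equation has weight $0$ for one of
$$
(0,a,b,a+b,c),\ (0,a,2e,e,a+2e),\ (0,a,2e,e,3e),\ (0,a,2e,e,a+e),\ (0,2e,2e',e,e').
$$
(ii) Double covers of a smooth quadric $\{q=0\}$ branched over a quartic section: either $E$ preserves $S$, or $q$ and $f$ have weight $0$ for one of
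$$
(0,a,a,b,b),\quad (0,2e,2e,e,3e),\quad (a,b,a+b,0,0),\quad (a,2e,a+2e,e,3e),
$$
or $q$ has weight $0$ and $f$ has weight $4o$ for $(0,o,3o,5o,7o)$ or $(a,4o,a+4o,o,7o)$.

\item[\No 1.3] Intersections of a quadric and a cubic in $\PP^5$: both equations have weight $0$, the weight of every coordinate has order at most $3$, no non-zero weight is repeated, and $0$ occurs at most twice.

\item[\No 1.4] Intersections $\{q_1=q_2=q_3=0\}\subset\PP^6$: either the net is block diagonal with blocks of sizes $(3,3,1)$ or $(3,2,2)$, or
$$
q_j=u_j(x_1,x_2)+v_j(y_1,y_2)+w_j(z_1,z_2,z_3)\ \ (j=1,2),\qquad q_3=\sum\lambda_{kl}x_ky_l+w_3(z_1,z_2,z_3),
$$
where some rescaling of $z_1,z_2,z_3$ by fourth roots of unity takes $(w_1,w_2,w_3)$ to $(w_1,w_2,-w_3)$.

\item[\No 1.5] Gushel--Mukai 3-folds: $X$ is a double cover of the quintic del Pezzo 3-fold $V_5\subset\PP(\mathrm{Sym}^6\CC^2)$, and the quadratic form $f$ is invariant under $K\subset\mathrm{SL}_2/\{\pm1\}=\Aut(V_5)$.

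\item[\No 1.6] Linear sections of $\mathrm{OGr}_+(5,10)$: $\Aut(X)$ contains $(\ZZ/2)^3$. (Such a subgroup always acts on $\CC^{10}$ as the sum of its regular representation and two trivial characters.)

\item[\No 1.7] Sections of $\mathrm{Gr}(2,6)$ by a five-dimensional space $\Lambda$ of skew forms: $G(1,1,1)$ preserves $\Lambda$, and $\Lambda$ contains three independent forms $\sum\lambda_{jk}x_j\wedge y_k$ with $\lambda_{jk}=\lambda_{kj}$.

\item[\No 1.8] Linear sections of $\mathrm{LGr}(3,6)\subset\PP\big((U_1\otimes U_2\otimes U_3)\oplus\CC^6\big)$, where $\CC^6$ is the orthogonal sum of the planes $U_j$: the three equations are trilinear forms on $U_1\times U_2\times U_3$. They have weights $0,0,a$ when the coordinates on each $U_j$ have weights $(0,a)$, or weights $0,s,2s$ when these have weights $(0,s)$.

\item[\No 1.9] Sections of the adjoint variety in $\PP(\mathfrak{g}_2)$ by a pencil $\Lambda\subset\mathfrak{g}_2^\ast=\mathfrak{g}_2$: either $\Lambda$ is preserved by the group $(\ZZ/2)^3\subset\mathrm{G}_2$ of sign changes of the standard basis of the octonions, or $\Lambda$ is spanned by two matrices in $\mathfrak{sl}_3\subset\mathfrak{g}_2$, one supported at the entries $12,23,31$ and the other at $21,32,13$.

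\item[\No 1.12] Double covers of $\PP^3$ branched over a quartic: $f$ has weight $0$ for $(0,a,b,a+b)$, $(0,e,2e,3e)$ or $(0,a,2e,e)$, or $S$ is preserved by $G(1,1)$ or $G(1,i)$.

\item[\No 1.13] Cubics in $\PP^4$: the equation is $x_1^3+\cdots+x_5^3+x_5(\lambda x_1x_2+\mu x_3x_4)=0$.

\item[\No 2.2] Double covers of $\PP^1\times\PP^2$ branched in degree $(2,4)$: $f$ has weight $0$ for $(0,a;\,0,a,b)$ or $(0,2e;\,0,e,2e)$.

\item[\No 2.3] Blowups of a 3-fold \No 1.12 along the preimage of a line: one of the cases for \No 1.12 holds, and the corresponding group preserves the line.

\item[\No 2.4, \No 2.19] Blowups of $\PP^3$ along an intersection of two cubics, or along a quintic of genus $2$: $G(1,1)$ preserves the curve.

\item[\No 2.5] Blowups of a cubic along a plane section: the cubic is as for \No 1.13, and the plane is a coordinate plane.

\item[\No 2.6] (i) Divisors $\{f=0\}$ of degree $(2,2)$ in $\PP^2\times\PP^2$: $H$ preserves $X$, or $f$ is invariant under $D$ or $\langle\iota,r_4\rangle$.

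(ii) Double covers of $W$ branched in degree $(2,2)$: $H$ or $\langle D,\iota\rangle$ preserves $S$, or $f$ is invariant under $D$ or $\langle\iota,r_2\rangle$, or $\iota r_8$ takes $f$ to $-f$.

\item[\No 2.7] Blowups of $Q$ along a section by two quadrics: $E$ preserves the curve.

\item[\No 2.8] Double covers of the blowup of $\PP^3$ at $[0:0:0:1]$, branched over the strict transform of a quartic with a double point there: $f=\sum\lambda_{jk}x_j^2x_k^2+\mu x_1x_2x_3x_4$, where $\lambda_{44}=0$.

\item[\No 2.10] Blowups of an intersection $V_4$ of two quadrics in $\PP^5$ along an elliptic quartic $C$: the property for \No 2.16 holds, or $G(1,1,1)$ or $G(1,1,i)$ preserves $V_4$ and $C$.

\item[\No 2.12] Intersections of three divisors of degree $(1,1)$ in $\PP^3\times\PP^3$, that is, blowups of $\PP^3$ along a sextic of genus $3$: either $G(1,1)$ or $G(1,i)$ preserves the sextic, or the three bilinear forms are symmetric, and $\diag(1,1,-1,-1)$ fixes two of them and changes the sign of the third.

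\item[\No 2.16] Blowups of $V_4$ along a conic $C$: both equations of $V_4$ have the form $\sum_{j=1}^3u_j(x_j,y_j)$, and the span of $C$ is cut out by linear forms each of which involves just one pair $(x_j,y_j)$.

\item[\No 2.18] Double covers of $\PP^1\times\PP^2$ branched in degree $(2,2)$: $f$ has weight $0$ for $(0,a;\,0,a,b)$.

\item[\No 2.21] Blowups of $Q$ along a twisted quartic: $X=\{\mathrm{tr}(PM)=\mathrm{tr}(PN)=0\}$ for a diagonal matrix $P$, inside the closure of the graph $N=M^{-1}$ of the inversion of symmetric $3\times3$ matrices up to scalars.

\item[\No 2.23] Blowups of $Q$ along an elliptic quartic: the hyperplane section of $Q$ containing the curve is smooth.

\item[\No 2.24] Divisors of degree $(1,2)$ in $\PP^2\times\PP^2$: the equation is $\sum_{j\in\ZZ/3}x_j(\lambda y_j^2+\mu y_{j+1}y_{j+2})=0$.

\item[\No 3.1] Double covers of $(\PP^1)^3$ branched in degree $(2,2,2)$: in affine coordinates, $f(x,y,z)$ is invariant under one of the groups of substitutions
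\begin{gather*}
\langle(-x,-y,-z)\rangle,\quad \langle(-x,-y,z),(x,-y,-z)\rangle,\quad \langle(-x,-y,z),(y,x,-z)\rangle,\\
\langle(iy,ix,-z)\rangle,\quad \langle(\omega x,\omega y,\omega z),(y,z,x)\rangle,
\end{gather*}
or $S$ is preserved by one of the following groups, where $\lambda^4=\mu^4=\nu^4=1$:
\begin{gather*}
\langle(-x,-y,z),(x^{-1},y^{-1},\lambda z)\rangle,\quad \langle(-x,-y,\lambda z),(x^{-1},y^{-1},\mu z),(y,x,\nu z)\rangle,\\
\langle(y,-x,-z),(x^{-1},y^{-1},z^{-1})\rangle.
\end{gather*}

\item[\No 3.2] Members of $|L^2\otimes\mathcal{O}(2,3)|$ on $\PP(\mathcal{O}\oplus\mathcal{O}(-1,-1)^{\oplus2})$ over $\PP^1_{z_0,z_1}\times\PP^1_{u,v}$, with tautological bundle $L$ and fibre coordinates $w,x_0,x_1$, whose intersection with $\{w=0\}$ is irreducible: the equation is
$$
\Phi(x_0,wz_0,u,v)+\Phi(x_1,wz_1,v,u)=0,\qquad \Phi(x,z,u,v)=ux^2+g_2(u,v)xz+g_3(u,v)z^2,
$$
where $g_k$ is a form of degree $k$.

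\item[\No 3.3] Divisors $\sum_{j=1}^4x_jq_j(y)=0$ of degree $(1,2)$ in $\{x_1^2+\cdots+x_4^2=0\}\times\PP^2$: $q_1$ is diagonal, $q_2=\lambda y_1y_2$, $q_3=\mu y_1y_3$, and $q_4$ is either diagonal or $\nu y_2y_3$.

\item[\No 3.4] Blowups of a 3-fold \No 2.18 along a smooth fibre over $\PP^2$: the property for \No 2.18 holds, and the fibre lies over a coordinate point.

\item[\No 3.5, \No 3.12, \No 4.13] Blowups determined by a map $\varphi\colon\PP^1\to\PP^1$, namely of $\PP^1\times\PP^2$ along the graph of a quintic map $\varphi$ from a conic to $\PP^1$; of $\PP^3$ along a line and a twisted cubic, $\varphi$ being the projection of the cubic from the line; of $(\PP^1)^3$ along $\{x=y,\ z=\varphi(x)\}$ with $\deg\varphi=3$: one has $\varphi=[xg(x^2,y^2):yg(y^2,x^2)]$ for a binary form $g$.

\item[\No 3.6] Blowups of $\PP^3$ along a line and an elliptic quartic: $G(1,1)$ or $G(1,i)$ preserves both curves.

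\item[\No 3.7] Blowups of $W$ along an intersection of two divisors of degree $(1,1)$: the divisors are $\sum\omega^jx_jy_j=0$ and $\sum x_jy_{j+1}=0$, where $j\in\ZZ/3$.

\item[\No 3.9] Blowups of $\{uv=g(x,y,z)\}\subset\PP(1,1,1,2,2)$ at its two singular points: the quartic $g$ is a polynomial in $x^2,y^2,z^2$.

\item[\No 3.10] Blowups of a smooth quadric along two disjoint conics: the conics are cut out by $x_1=x_2=0$ and $y_1=y_2=0$ on the quadric $w^2+\sum_{j=1}^2(x_j^2+\lambda_jx_jy_j+y_j^2)=0$.

\item[\No 3.13] Intersections of divisors of degrees $(1,1,0)$, $(0,1,1)$, $(1,0,1)$ in $(\PP^2)^3$: the equations are $x\cdot y=y\cdot z=z\cdot x=0$.
\end{description}

Each entry amounts to finitely many explicit linear systems. The cases may overlap, and smoothness of $X$ is a hypothesis: we do not claim that every choice of characters in an entry produces smooth 3-folds.

For instance, every ordinary Gushel--Mukai 3-fold satisfies \CA, and each of the families \No 3.7 and \No 3.13 has exactly one member that fails. The theorem also gives the behaviour of general members.

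\begin{corollary*}
Each of the $38$ families above contains a smooth member that satisfies \CA. The general member fails in the families
\begin{center}
\No 2.21, \No 2.23, \No 2.24, \No 3.10, \No 3.12, \No 4.13,
\end{center}
and satisfies \CA{} in the other $32$. Hence, of the $105$ families, exactly $32$ have no member satisfying \CA, and in exactly $67$ the general member satisfies it.
\end{corollary*}

Besides \cite{ACKM}, the closest earlier work is \cite{NullA}. It proves that, outside of eight families, a failing 3-fold is K-polystable. It studies pointless groups in fifteen of our families for this purpose, so our necessary conditions partly overlap with it, notably for \No 2.21, \No 2.24, \No 3.10, \No 3.12 and \No 4.13. For quadrics, cubics and $V_4$, \CA{} is examined in \cite{CTZ}. The entries \No 1.13 and \No 1.2(i) could also be extracted from the classifications of automorphism groups in \cite{WeiYu,Zhu}. The commutator pairing that we use is the abelian case of the Amitsur obstruction, studied for Fano 3-folds by Sharma \cite{Sharma-Am}. Loginov \cite{Loginov} treats the related problem of listing the abelian groups that act on rationally connected 3-folds.

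We prove the Main Theorem in Section~\ref{section:main} and Corollary\,A in Section~\ref{section:corollary}. Appendix~\ref{section:examples} supplies replacements for two examples in \cite{ACKM}.

\section{Proof of the Main Theorem}
\label{section:main}

\subsection{Tools}

The descriptions of the families come from \cite{IP,MM,Book}. They are $\Aut(X)$-equivariant if automorphisms are allowed to permute the factors of a product. The only exceptions are the blowups in \No 2.12 and \No 2.21, which are equivariant for a subgroup of index at most $2$. In Picard rank at least $2$, this follows from the description of the extremal contractions in \cite{Matsuki}; see also \cite{Sharma-Pic}. By \cite[Proposition~A.4]{RY}, an equivariant smooth blowup does not change whether a group is pointless. By the holomorphic Lefschetz formula, a cyclic group is never pointless on a Fano manifold.

Throughout, $A$ and $B$ are finite abelian groups. Suppose that $A$ acts on $Y$ and preserves the class of a line bundle $L$. The commutator of lifts of $g,h\in A$ to $L$ is a scalar $\theta_L(g,h)$. The pairing $\theta_L$ is alternating and multiplicative in $L$. It is trivial if $L=K_Y$ or if $Y^A\ne\varnothing$. If $H^0(L)$ has an invariant subspace of dimension $n$, determinants give $\theta_L^n=1$. The radical $A_0$ of $\theta_L$ acts by scalars on each irreducible summand of $H^0(L)$, and these summands have dimension $\sqrt{[A:A_0]}$.

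On a projective space, we write $\theta=\theta_{\mathcal{O}(1)}$ and call the action \emph{linear} if $\theta=1$. This is equivalent to the existence of a fixed point. A linear action is given by weights, defined up to a common translation.

\begin{lemma}
\label{lemma:Heisenberg}
\textup{(1)} A pointless subgroup of $\PGL_2$ is conjugate to $K$, and one of $\PGL_3$ is conjugate to $H$.

\textup{(2)} Let $g,h\in\PGL_{2n}$ be commuting elements of $2$-power order with $\theta(g,h)=-1$. If $\langle g^2,h^2\rangle$ is cyclic, then $\langle g,h\rangle$ is conjugate to some $G(1,\lambda_2,\ldots,\lambda_n)$, and the signs of the $\lambda_j$ are irrelevant.

\textup{(3)} A pointless subgroup of $\PGL_4$ contains a conjugate of a $2$-group $G(1,\lambda)$. Either $\lambda\in\{1,i\}$, or this group contains $\diag(1,1,i,i)$ and an element of order $8$.
\end{lemma}

\begin{proof}
In (1) the representation is irreducible, so $A_0=1$, and we get the standard pair of matrices commuting up to a root of unity. In (2), after exchanging $g$ and $h$ if necessary and replacing $h$ by some $hg^k$, we have $h^2=1$. The squares of the lifts are central. So $\CC^{2n}$ is a sum of planes on which $h=\diag(1,-1)$ and $g$ exchanges the axes. The substitution $y_j\mapsto-y_j$ changes the sign of $\lambda_j$. In (3), we have $\theta^4=1\ne\theta$, so there are $g,h$ of $2$-power order with $\theta(g,h)=-1$. The group $\langle g^2,h^2\rangle$ acts by scalars on two complementary planes, hence is cyclic.
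\end{proof}

The next lemma turns the problem into a count of weights.

\begin{lemma}
\label{lemma:count}
Let $A$ act on a smooth variety $Y$ and on very ample line bundles $L_1,\ldots,L_r$. Let $f_j\in H^0(L_j)$ be eigenvectors that define a smooth subscheme $Z$ of codimension $r$. For a component $F$ of $Y^A$, let $r_F$ be the number of $j$ such that $f_j$ has the same weight as the eigensections of $L_j$ that are non-zero on $F$. Then $Z\cap F=\varnothing$ if and only if $r_F>\dim F$. Otherwise, $\dim(Z\cap F)\geqslant\dim F-r_F$.

In particular, if $r=1$, then $Z^A=\varnothing$ if and only if $Y^A$ is finite and $r_F=1$ at each of its points.
\end{lemma}

\begin{proof}
The other $r-r_F$ sections vanish on $F$. If $r_F\leqslant\dim F$, ampleness shows that $Z\cap F$ is non-empty of dimension at least $\dim F-r_F$. Conversely, at a point of $Z\cap F$, the $r_F$ sections give independent invariant cotangent vectors, so that $r_F\leqslant\dim F$.
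\end{proof}

Thus, pointlessness will be ensured by some linear relations between the weights, together with the non-vanishing of the elements of a finite set $R\subset M$. The relations survive in any quotient of $M$, that is, on any subgroup of $A$. So we may assume that the weights generate $M$ and that \emph{every subgroup of $M$ of prime order contains an element of $R$}. We call this \emph{reducing} the weights.

\begin{lemma}
\label{lemma:cover}
Let $X\to Y$ be an $\Aut(X)$-equivariant double cover of a Fano 3-fold, branched over $S\in|L^2|$. Then $X$ fails if and only if some $B\subset\Aut(Y)$ preserves $S$, is pointless on $S$, and has $\theta_L=1$.
\end{lemma}

\begin{proof}
The covering involution is central, so we may add it to any pointless group. Hence, $X$ fails if and only if the full preimage of some $B$ is abelian and pointless. The fixed locus of this preimage is $S^B$. Embed $X$ in the total space of $L$ by $y^2=f$. Lifts to $X$ are then lifts to $L$ that preserve $f$, so the preimage is abelian exactly when $\theta_L=1$.
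\end{proof}

Finally, suppose that $A$ acts on $(\PP^n)^k$, where $k\in\{2,3\}$, and permutes the factors transitively. Let $A'$ be the subgroup that preserves the factors. We can identify the factors so that $A'$ acts in the same way on all of them, and another element acts by
$$
(p_1,\ldots,p_k)\mapsto(p_2,\ldots,p_k,gp_1),\qquad g\in A'.
$$
Then the fixed locus of $A$ is the diagonal copy of $(\PP^n)^{A'}$. If $A'$ lies in the diagonal torus $T$, we adjust the identifications by powers of a $k$-th root of $g$ that is a polynomial in $g$. This gives $A\subset T\times\ZZ/k$, with the same description of the fixed locus.

\subsection{Hypersurfaces and double covers}

\begin{lemma}
\label{lemma:hypersurface}
A linear action that preserves a smooth hypersurface $\{f=0\}\subset\PP^{n-1}$ of degree $d$ is pointless on it if and only if, after a translation, the weights are distinct and killed by $d$, and $f$ has weight $0$. For $(n,d)=(4,6)$, $(5,4)$, $(4,4)$, the reduced weights are those listed for \No 1.1, \No 1.2\textup{(i)}, \No 1.12. For $(3,4)$ they are $(0,a,b)$ and $(0,e,2e)$, and for $(5,2)$ they are $(0,a,b,a+b,c)$.
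\end{lemma}

\begin{proof}
Make one weight zero and apply Lemma~\ref{lemma:count}. After reducing, every subgroup of prime order $p$ is generated by the difference of two weights in the same coset of the $p$-torsion subgroup $M[p]$.

Let $d$ divide $4$. The case $|M|\leqslant4$ is clear. If $M$ has rank at least $3$, we need seven such pairs. So $n=5$, all weights lie in one coset of $M[2]$, and $M=(\ZZ/2)^3$ because there are only ten pairs. All five-element subsets of this group are affinely equivalent. If $M=\ZZ/4\times\ZZ/2$, we need three pairs, so the weights are distributed between the two cosets as $(3,1)$, $(4,1)$ or $(3,2)$. Four of them can be normalized to $0,a,2e,e$, and then a fifth to $a+2e$, $3e$ or $a+e$. If $M=(\ZZ/4)^2$, the weights meet at least three cosets. The distribution is $(3,1,1)$, which gives $(0,2e,2e',e,e')$.

Let $(n,d)=(4,6)$. There are six pairs, so $M$ has rank at most $2$. If $M[3]$ has rank $2$, all weights lie in one of its cosets, and $M=(\ZZ/3)^2$. The four points either contain a line or form a parallelogram. If $M=\ZZ/6$, the two omitted elements differ by an element of order $2$, $3$ or $6$, which gives three cases. If $M=(\ZZ/2)^2\times\ZZ/3$, three weights lie in one coset of $M[2]$, and the fourth differs from one of them by an element of order $3$. The last possibility is $M=(\ZZ/2)^2$.
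\end{proof}

Since $\Aut(Q)=\SO_5$ acts linearly, the case $(5,2)$ shows that \emph{every pointless group on $Q$ contains a conjugate of $E$}.

\case{Families \No 1.1, \No 1.2(i), \No 1.13, \No 2.5}
For \No 1.1, Lemma~\ref{lemma:cover} requires $\theta^3=1$, while $\theta^4=1$. For quartics and cubics, we have $\theta^5=1$ and $\theta_{K_X}=1$. So these actions are linear, and Lemma~\ref{lemma:hypersurface} applies. For a cubic, the weights are five points of an affine space over $\mathbf{F}_3$. The invariant monomials are the cubes and the products of three coordinates whose weights form a line. Five points contain at most two lines, and two such lines share one point. All cubes occur by smoothness, so we get the stated equation. It has weight $0$ for $(s,2s,t,2t,0)$. As the weights are distinct, the invariant planes are the coordinate planes.

\case{Families \No 1.12, \No 2.3}
Let $B$ be as in Lemma~\ref{lemma:cover}; for \No 2.3, it must also preserve the line. The linear case is Lemma~\ref{lemma:hypersurface}. The groups $G(1,\lambda)$ are pointless on $\PP^3$ and have $\theta^2=1$. By Lemma~\ref{lemma:Heisenberg}, it remains to consider $B=G(1,\lambda)$ containing $\diag(1,1,i,i)$. A quartic that is bihomogeneous in $(x_1,y_1)$ and $(x_2,y_2)$ is singular, so $f=f_1(x_1,y_1)+f_2(x_2,y_2)$. The only invariant lines are the two axes $\{x_j=y_j=0\}$. Each $f_j$ is square-free, so it can be brought to the form $x_j^4+\mu_jx_j^2y_j^2+y_j^4$. Then $G(1,1)$ preserves $S$ and both axes.

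\case{Family \No 1.2(ii)}
Let $B\subset\SO_5$. If $B$ is pointless on the quadric, it contains a conjugate of $E$. Otherwise, it has an isotropic eigenvector, and the weights are $(0,\pm\chi,\pm\psi)$ or $(a,b,a+b,\pm\chi)$.

In the first case, Lemma~\ref{lemma:count} says that the elements of $R=\{\chi,\psi,\chi+\psi,\chi-\psi\}$ are non-zero, and that $f$ has weight $4\chi=-4\chi=4\psi$. Reduce the weights. If $M$ is not cyclic, three elements of $R$ have order $2$, so $(\chi,\psi)=(a,b)$. If $M$ is cyclic, then $(\chi,\psi)$ is $(e,2e)$ or $(o,3o)$ up to order and signs.

In the second case, the conditions are that $\chi\notin\{a,b,a+b\}$ and that $f$ has weight $4\chi=-4\chi$. Take $R=\{a,b,a+b,\chi+a,\chi+b,\chi+a+b\}$. After reducing, $M$ has rank $2$. So either $\chi=0$, or $\chi$ has order $4$ or $8$ and a multiple in $\{a,b,a+b\}$. These are the listed weights.

\case{Families \No 2.2, \No 2.18, \No 3.4}
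The pairings on $\PP^1$ and $\PP^2$ are killed by $2$ and $3$, so $\theta_L=1$ means that both actions are linear. Let $S$ have degree $(2,d)$. By Lemma~\ref{lemma:count}, the condition is that $f$ has weight $0$ for $(0,\delta;\,0,\chi,\psi)$, where $\delta$ has order $2$ and $0,\chi,\psi$ are distinct and killed by $d$. Reduce with $R=\{\delta,\chi,\psi,\chi-\psi\}$. If $2\chi=2\psi=0$, then $M=(\ZZ/2)^2$. Otherwise, at most two elements of $R$ have order $2$, and $M=\ZZ/4$. Up to translation and order, these are the listed weights. The fixed points in $\PP^2$ are the coordinate points, which settles \No 3.4.

\case{Family \No 2.8}
The group $B$ fixes the centre of the blowup, so it is diagonal. By Lemma~\ref{lemma:count}, the condition is that the four weights are distinct and that $x_j^4$ and $x_j^2x_4^2$, for $j\leqslant3$, have the weight of $f$. So the weights differ by elements of order $2$, and they reduce to $(0,a,b,a+b)$.

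\case{Family \No 3.9}
The conic bundle $X\to\PP^2$ has smooth discriminant $\{g=0\}$. A group that fixes a point of this curve fixes the node of the fibre over it. So a group pointless on $X$ is pointless on the curve, and it acts linearly on the canonical plane. By Lemma~\ref{lemma:hypersurface}, either $g$ is even in each variable, or $g=x^4+y^4+z^4+\lambda x^2z^2+\mu xy^2z$. The substitution $(x,z)\mapsto(x+z,x-z)$ turns the second case into the first.

Conversely, let $g$ be even in each variable. Take the group generated by the sign changes of $x,y$ and by $(u,v)\mapsto(-u,-v)$ and $(u,v)\mapsto(v,u)$. The common fixed locus of the last two involutions on $\{uv=g\}$ is the curve $u=v=0$, on which the sign changes are pointless.

\subsection{Complete intersections}

\case{Family \No 1.3}
The action is linear, and we choose both equations to be eigenvectors. After a translation of the weights, they have the same weight $\alpha$. By Lemma~\ref{lemma:count}, $A$ is pointless if and only if the multiplicity of each weight $\chi$ is at most the number of valid equalities among $2\chi=\alpha$ and $3\chi=\alpha$. For $\alpha=0$, this is the stated property.

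Suppose that $A$ is pointless and $\alpha\ne0$. If a coordinate with $3\chi=\alpha$ occurred in the quadric, then $2\chi$ would be a weight. This gives $4\chi=\alpha$ or $6\chi=\alpha$, hence $\alpha=0$. The quadric has rank at least $5$ because $X$ is smooth, so there is at most one such coordinate. The cubic is irreducible, so it has a monomial in the other coordinates. Doubling the weight of this monomial gives $3\alpha=2\alpha$, a contradiction.

\begin{lemma}
\label{lemma:blocks}
Let $q_1,\ldots,q_r$, with $r\in\{2,3\}$, be quadratic forms of weights $\alpha_1,\ldots,\alpha_r$. Suppose that every weight $\chi$ of the coordinates has multiplicity at most $\#\{j:\alpha_j=2\chi\}$. Then the forms are block diagonal, the blocks being sums of weight spaces, and each block has size at most $r$, with one possible exception: $r=3$ and a block has size $4$. In that case, some diagonal matrix of order dividing $4$ acts on this block as $\diag(1,1,-1,-1)$, fixes two of the forms, and changes the sign of the third.
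\end{lemma}

\begin{proof}
Join two distinct weights if their sum is some $\alpha_j$, and take the connected components as blocks. If all $\alpha_j$ are equal, there are no edges.

Suppose that the $\alpha_j$ take two values. Each weight $\chi$ has at most one neighbour $\chi'$. The sum $\chi+\chi'$ is one of the values, and $2\chi=2\chi'$ is the other. So a block of size greater than $r$ occurs only if $r=3$ and both weights have multiplicity $2$. After translating and renumbering, $\chi=\alpha_1=\alpha_2=0$, and $\chi'=\alpha_3$ has order $2$. Take a character of $M$ that equals $-1$ on $\alpha_3$.

Suppose that they take three values, so that all multiplicities are $1$. A block with at least three weights has a weight with two neighbours. We may assume that this weight and $\alpha_1$ are zero. The neighbours are then $\alpha_2$ and $\alpha_3$, so $2\alpha_2\in\{0,\alpha_3\}$ and $2\alpha_3\in\{0,\alpha_2\}$. Hence, $\langle\alpha_2,\alpha_3\rangle$ is $\ZZ/3$, $(\ZZ/2)^2$ or $\ZZ/4$, and it contains the block. If the block has size $4$, this group has a character of order $2$ that is non-trivial on just one of $\alpha_2,\alpha_3$. Extend it to $M$.

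In both cases, the character gives the required matrix. Its fourth power is trivial because each $2\chi$ is some $\alpha_j$.
\end{proof}

\case{Family \No 1.4}
Let $A$ be pointless. It acts linearly, so Lemma~\ref{lemma:blocks} applies by Lemma~\ref{lemma:count}. Blocks of size at most $3$ can be merged to $(3,3,1)$ or $(3,2,2)$, and a block of size $4$ gives the second form.

Conversely, in the first case, change the signs of whole blocks. The fixed subspaces have dimension at most $2$ and $r_F=3$. In the second case, the involution $z\mapsto-z$ has $r_F=3$ on the plane $x=y=0$, so this plane misses $X$. Add the transformation that changes the sign of $y$ and rescales $z$ as stated. The remaining fixed locus consists of two lines with $r_F=2$.

\case{Families \No 2.10, \No 2.16}
The stated properties are sufficient, since changing the signs of whole pairs $(x_j,y_j)$ gives a pointless group on $V_4$ by Lemma~\ref{lemma:count}. Conversely, let $A$ be pointless. If it is linear, apply Lemma~\ref{lemma:blocks} and merge the blocks of size $1$ in pairs. The span of $C$ is cut out by eigenvectors, so the property for \No 2.16 holds. We always have $\theta^2=1$, and the plane of a conic gives $\theta^3=1$. This finishes \No 2.16.

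If $A$ is not linear, we may assume that it is a $2$-group $\langle g,h\rangle$ with $\theta(g,h)=-1$. It preserves none of the six singular quadrics of the pencil, since it fixes no vertex. An abelian $2$-subgroup of $\PGL_2$ with an element of order $4$ is cyclic, and its non-trivial orbits have length divisible by $4$. So $g^2$ and $h^2$ act trivially on the pencil. They are therefore sign changes of the coordinates that diagonalize it. Their common eigenspaces have even dimension. If there are three of them, the property for \No 2.16 holds. Otherwise, $|\langle g^2,h^2\rangle|\leqslant2$, and Lemma~\ref{lemma:Heisenberg} gives $G(1,1,1)$ or $G(1,1,i)$.

\case{Family \No 2.12}
In the symmetric case of the statement, the swap and $\diag(1,1,-1,-1)$ have two lines as common fixed locus, each with $r_F=2$. So the stated properties are sufficient.

Let $A$ be pointless, and let $A'$ be the subgroup that preserves the two factors. Let $\Delta$ be the determinantal quartic of the net of bilinear forms. It is smooth because $X$ is smooth, and taking kernels identifies it with the sextic. Hence, $A'$ acts faithfully on $\Delta$. A non-cyclic abelian subgroup of $\Aut(\Delta)$ is pointless on $\Delta$, so it is killed by $4$ by Lemma~\ref{lemma:hypersurface}. Thus, if $A'$ is not linear on $\PP^3$, it contains $G(1,1)$ or $G(1,i)$ by Lemma~\ref{lemma:Heisenberg}.

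Let $A'$ be linear. Then $A\ne A'$ and $A\subset T\times\ZZ/2$. The character group $M$ of $A$ is generated by the sign of the swap and the weights $\chi_1=0,\chi_2,\chi_3,\chi_4$ coming from $T$. Let $\alpha_1,\alpha_2,\alpha_3$ be the weights of the net. By Lemma~\ref{lemma:count}, the $A'$-eigenspace containing the $k$-th basis vector has dimension at most $\#\{j:\alpha_j=2\chi_k\}$.

Suppose that $A$ acts faithfully on $\Delta$. Then $M$ is a non-cyclic $2$-group generated by the differences of the $\alpha_j$, so these weights are distinct modulo $2M$. It follows that all $2\chi_k$ vanish and that $A'$ has four distinct weights. The first fact gives $|A|=4$, which contradicts the second.

So some element of $A\setminus A'$ acts trivially on $\Delta$. It is an involution, and we may take it to be the swap. The forms are then all symmetric or all skew, and the latter would make $\Delta$ non-reduced. Now Lemma~\ref{lemma:blocks} applies to the associated quadratic forms. There is only one block, because $\Delta$ is irreducible, and we obtain the required matrix.

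\subsection{Prime Fano 3-folds of genus $6$ to $10$}

\case{Family \No 1.5}
By \cite{DK}, the canonical map $X\to\mathrm{Gr}(2,5)$ presents $X$ either as a quadric section of a smooth fourfold cut out by a pencil of skew forms, all of rank $4$, or as a double cover of $V_5$.

In the first case, the pairing on $\CC^5$ satisfies $\theta^5=1$, and the pencil gives $\theta^4=1$. So $A$ acts on the line parametrizing the pencil through a cyclic group. By the Kronecker normal form, the kernels of the forms sweep out a conic, and they span a subspace $U\simeq\CC^3$ that is isotropic for the whole pencil. Then $A$ acts on the plane $\mathrm{Gr}(2,U)$ through a cyclic group. This plane meets $X$ in a conic, possibly degenerate, and a cyclic group has a fixed point on it. Hence, $X$ does not fail.

In the second case, we use Lemma~\ref{lemma:cover}, where $B\subset\PGL_2$ acts linearly on $\PP^6$. Recall that $V_5$ is the closure of the orbit of $xy(x^4-y^4)$. Suppose that $B$ is cyclic of order $n$. The fixed points $x^6$ and $x^5y$ have weights $3$ and $2$, so Lemma~\ref{lemma:count} gives $n\leqslant2$. But then $B$ fixes pointwise the line in $V_5$ spanned by $x^5y$ and $xy^5$. Hence, $B=K$. Its fixed locus in $\PP^6$ consists of the point $xy(x^4-y^4)$ and three lines permuted by its normalizer. One of the lines contains $x^6+y^6\notin V_5$. So $V_5^K$ is finite and non-empty. All weights are killed by $2$, so the condition of Lemma~\ref{lemma:count} is that $f$ is invariant.

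\medskip

For \No 1.6--\No 1.9, we use Mukai's theorem in the following form \cite{Mukai,BKM,KP,DM}. The 3-fold $X$ is a transverse section of the homogeneous variety $\Sigma$ named in the statement by a space $\Lambda$ of linear forms of dimension $7$, $5$, $3$, $2$, respectively. The group $\Aut(X)$ is the stabilizer of $\Lambda$ in $\Aut(\Sigma)=\mathrm{PSO}_{10}$, $\PGL_6$, $\mathrm{PSp}_6$, $\mathrm{G}_2$.

Every surface in $X$ has degree divisible by $\deg X=12$, $14$, $16$, $18$. So B\'ezout's theorem gives, for $1\ne g\in\Aut(X)$ and a component $F$ of $\Sigma^g$,
\begin{equation}
\label{equation:surface}
\deg F<\deg X\quad\Longrightarrow\quad\dim(X\cap F)\leqslant1.
\end{equation}
If $A$ lies in a maximal torus $T$, every component of $\Sigma^A$ contains a $T$-fixed point, and the tangent weights at these points are the roots. Thus, $\Sigma^A$ is finite exactly when no root vanishes on $A$, and then $\Sigma^A=\Sigma^T$. For a linear action, let $d(\chi)$ be the dimension of the affine cone over the intersection of $\Sigma$ with the eigenspace of weight $\chi$. By Lemma~\ref{lemma:count}, a group that is pointless on $X$ satisfies
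\begin{equation}
\label{equation:sum}
\sum_\chi d(\chi)\leqslant\dim\Lambda.
\end{equation}

\case{Family \No 1.6}
Let $A$ be pointless. On the half-spin representation, we have $\theta^{16}=\theta^7=1$. So the preimage $\widetilde{A}$ of $A$ in $\mathrm{Spin}_{10}$ is abelian.

We claim that $\widetilde{A}$ lies in no maximal torus $T$. Suppose that it does. The $16$ points of $\Sigma^T$ correspond to the even vectors in $\{\pm\}^5$. The tangent weights at $\mu$ are the differences $\nu-\mu$, where $\nu$ is at Hamming distance $2$ from $\mu$. Let $\Omega$ be the set of vectors that restrict to a given weight $\chi$ of $\widetilde{A}$. No three vectors are pairwise at distance $4$, so two vectors at distance $4$ have no common neighbour at that distance. Hence, some $\mu\in\Omega$ is at distance $4$ from at most half of $\Omega$. The component of $\Sigma^A$ through $\mu$ then has dimension at least $|\Omega|/2-1$. This gives $\sum d(\chi)\geqslant8$, contradicting \eqref{equation:sum}.

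Let $M$ be the character group of $\widetilde{A}$. Let $\Xi\subset M[2]$ be the set of weights of order at most $2$ that have odd multiplicity in $\CC^{10}$. Then $\CC^{10}$ is an orthogonal sum of hyperbolic planes spanned by isotropic eigenvectors, and of one line for each $\xi\in\Xi$. By the claim, $\Xi\ne\varnothing$. We use the familiar link with self-orthogonal codes \cite{Wood}. The number $|\Xi|$ is even, and every element of $\widetilde{A}$ changes the sign of an even number of these lines. For any two elements, the number of lines on which both act by $-1$ is even, since they commute in the Clifford algebra. Thus,
$$
\sum_{\xi\in\Xi}p(\xi)=0
$$
for every polynomial $p\colon M[2]\to\mathbf{F}_2$ of degree at most $2$. On an affine plane, all functions have degree at most $2$, so $\Xi$ lies in no plane. Differences of elements of $\Xi$ are characters of $A$. Therefore, $A$ contains $(\ZZ/2)^3$.

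Conversely, let $A\simeq(\ZZ/2)^3$. If $A$ had a fixed point, some involution would act on the tangent space as a reflection, and would fix a surface pointwise. But the fixed components of involutions on $\Sigma$ are six-dimensional quadrics, $\PP^1\times\PP^3$, $\mathrm{Gr}(2,5)$, $\PP^4$ and points. They have degree at most $5$, which contradicts \eqref{equation:surface}. So $A$ is pointless. All weights of $\CC^{10}$ lie in an affine space over $\mathbf{F}_2$ of dimension $3$. On this space, every function with support of even size has degree at most $2$, so $\Xi$ is the whole space. This gives the stated representation.

\case{Family \No 1.7}
The fixed locus of $G(1,1,1)$ in $\Sigma$ is a Veronese surface $F$. Here $r_F$ is the dimension of the space of forms $\sum\lambda_{jk}x_j\wedge y_k$ in $\Lambda$ with $\lambda_{jk}=\lambda_{kj}$. So the stated property says that $G(1,1,1)$ acts on $X$ and is pointless. Let $A$ be any pointless group, and let $\theta$ be its pairing on $\CC^6$. Then $\theta^6=\theta^{10}=1$, so $\theta^2=1$.

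Suppose that $\theta=1$. Let $\chi_1,\ldots,\chi_k$ be the distinct weights of $\CC^6$, with multiplicities $m_j$, where $k\geqslant2$. If $m_1\geqslant2$, the components $\mathrm{Gr}(2,m_1)$ and $\PP^{m_1-1}\times\PP^{m_j-1}$ have different weights. They give
$$
\sum d(\chi)\geqslant(2m_1-3)+\sum_{j>1}(m_j+1)\geqslant m_1+4>5.
$$
So the six weights are distinct. For each $j$, the five sums $\chi_j+\chi_l$ with $l\ne j$ must be exactly the weights $\alpha_1,\ldots,\alpha_5$ of $\Lambda$. Thus, the set of the $\chi_j$ is stable under all maps $\chi\mapsto\alpha_l-\chi$, hence under the five translations by $\alpha_l-\alpha_1$. It is therefore a coset of $\ZZ/6$. But sums of distinct elements of such a coset take six values, a contradiction.

Hence, $\CC^6$ is a sum of three irreducible planes, on which the radical $A_0$ acts by scalars. No element of $\Aut(X)$ has eigenspaces of dimensions $4$ and $2$. Indeed, its fixed components $\mathrm{Gr}(2,4)$ and $\PP^3\times\PP^1$ would have different weights, and each would need $r_F\geqslant3$ by \eqref{equation:surface}. So $A_0$ has odd order, and $A=G(1,1,1)\times A_0$. If $A_0=1$, we are done. Otherwise, $A_0$ has three distinct weights $\chi_j$ on the planes. The planes are $A$-fixed points of the Veronese surface $F$, with distinct weights $2\chi_j$. None of them lies in $X$, so $r_F\geqslant3$.

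\case{Family \No 1.8}
Let $A$ be pointless. We have $\theta^{14}=\theta^3=1$, so the preimage of $A$ in $\mathrm{Sp}_6$ is abelian. It lies in a maximal torus, with weights $\pm\varepsilon_j$ on planes $U_j$. The character group $M$ of $A$ is generated by the roots $\varepsilon_j\pm\varepsilon_k$ and $\delta_j=2\varepsilon_j$. Consider the Segre variety $\PP(U_1)\times\PP(U_2)\times\PP(U_3)\subset\Sigma$. If some $\delta_j$ is zero, this variety is either fixed pointwise or contains two fixed lines of different weights. Both contradict \eqref{equation:sum}. So all $\delta_j$ are non-zero.

Up to translation, the weights of the eight $T$-fixed points form the set $\{0,\delta_1\}+\{0,\delta_2\}+\{0,\delta_3\}$, which has at most three elements. If the sum of the first two summands has two elements, it is a subgroup, and it equals the whole set. If it has three, it is stable under translation by $\delta_3$. So the set is a subgroup of order $2$ or $3$. After changing the signs of some $\varepsilon_j$, we have $\delta_1=\delta_2=\delta_3=\delta$.

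The Weyl group contains $-1$, so $d(\chi)=d(-\chi)$. If $\delta$ has order $2$, the two weights of the $T$-fixed points are opposite. In both cases, \eqref{equation:sum} gives $d(\chi)\leqslant1$, so no root vanishes. The elements $\varepsilon_j-\varepsilon_k$ thus have order $2$ and differ from $\delta$. Hence, $M=(\ZZ/2)^2\times\langle\delta\rangle$. It follows that $A$ contains the involutions $\tau_j$ that change the sign of one $U_j$. So every eigenvector in $\Lambda$ is either a trilinear form or a linear form on some $U_j\subset\CC^6$.

Suppose that $\Lambda$ contains a form on $U_1$. It vanishes on the fixed component $\PP^1\times\mathrm{LGr}(2,4)$ of $\tau_2$, which has dimension $4$ and degree $8$. This contradicts \eqref{equation:surface}. So $\Lambda$ consists of trilinear forms, and every element of $\langle\delta\rangle$ occurs as a weight. Exchanging the coordinates on $U_1$ turns the weights $0,a,a$ into $a,0,0$, so $X$ has the stated property.

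Conversely, given this property, take the group generated by the $\tau_j$ and by the dual of $\langle a\rangle$ or $\langle s\rangle$. No root vanishes on it, and $r_F\geqslant1$ at all eight fixed points.

\case{Family \No 1.9}
Let $A\subset\mathrm{G}_2$ act on the imaginary octonions. If there is no isotropic eigenvector, the seven weights are distinct and killed by $2$. The product of two eigenvectors of different weights is a third eigenvector, orthogonal to both. So the weights are the non-zero elements of $(\ZZ/2)^3$, and $A$ is the stated group of sign changes. It is pointless even on $\Sigma$, whose points are isotropic planes.

Otherwise, $A$ lies in a parabolic subgroup, hence in a Levi subgroup $\mathrm{GL}_2$, hence in a maximal torus $T\subset\mathrm{SL}_3$. Let $A$ be pointless on $X$. The points of $\Sigma^T$ correspond to the long roots $\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$, where $\sum\alpha_j=0$. These roots take at most two values on $A$. If the values are killed by $2$, they generate a group of order at most $2$. The common kernel of the long roots has order $3$, so $A$ would be cyclic. Hence, the values are $\chi\ne-\chi$, and $\sum\alpha_j=0$ forces $\alpha_1=\alpha_2=\alpha_3$ on $A$. As $A$ is not cyclic,
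$$
A=\langle\diag(\omega,\omega,\omega),\diag(1,\omega,\omega^2)\rangle.
$$
Its eigenspaces of weights $\pm\chi$ in $\mathfrak{g}_2$ are the two spaces of matrices in the statement. No root vanishes on this group, so it is pointless exactly when $\Lambda$ meets both of them non-trivially.

\subsection{Blowups of $\PP^3$, of the quadric and of products}

\case{Families \No 2.4, \No 2.19, \No 3.6}
By Lemma~\ref{lemma:Heisenberg}, $X$ fails if and only if the centre of the blowup is preserved by a $2$-group $G(1,\lambda)$. If $\lambda^2\ne1$, this group contains $\diag(1,1,-1,-1)$. Let $C$ be an invariant irreducible curve that spans $\PP^3$. The projection of $C$ from an axis of this involution has even degree. The intersection of $C$ with the axis has even length, because the group is pointless. So $\deg C$ is even, which leaves only $G(1,1)$ for \No 2.4 and \No 2.19.

Every semi-invariant quadric of $\diag(1,1,i,i)$ either has rank at most $2$ or contains both axes. So this element preserves no smooth elliptic quartic, which settles \No 3.6.

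\case{Families \No 3.5, \No 3.12, \No 4.13}
The group $A$ acts on the source and the target of $\varphi$. The source is a blown-up curve, and $X$ maps equivariantly to the target. If $A$ is pointless, it acts on the source as $K$. Since $\deg\varphi$ is odd, the two generators of $K$ anticommute on the pencil that defines $\varphi$. So the pencil is spanned by a form $xg(x^2,y^2)$ and its image under $x\leftrightarrow y$. Conversely, for such $\varphi$, the group $K$ acts on $X$ and is pointless on the target.

\case{Families \No 2.7, \No 2.23, \No 3.10}
Here $X$ fails if and only if a conjugate of $E$ preserves the centre of the blowup, which settles \No 2.7. For \No 2.23, if the hyperplane section is singular, its vertex is a fixed point. If it is smooth, we diagonalize the pencil of quadric surfaces through the elliptic quartic, and then $E$ preserves the curve.

For \No 3.10, the planes of the conics meet in one point, which is not in $Q$. So the conics are cut out by $x=0$ and $y=0$ on the quadric
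$$
w^2+x_1^2+x_2^2+y_1^2+y_2^2+\beta(x,y)=0,
$$
where $\beta$ is bilinear. Suppose that a conjugate of $E$ preserves their union, and lift it to fix $w$. It has five distinct weights, killed by $2$. If it preserves each conic, then $\beta=0$. Otherwise, a subgroup $(\ZZ/2)^2$ acts on $x$ and $y$ by isomorphic representations. These are faithful, so $\beta$ is diagonal in orthonormal eigenbases. Conversely, if $\beta$ is diagonal, the swap $x\leftrightarrow y$ and the sign changes of the pairs $(x_j,y_j)$ act on $w$ and the $x_j\pm y_j$ with five distinct weights.

\case{Family \No 2.21}
Let $Z$ be the closure of the graph in the statement, the variety of complete conics. It is the blowup of $\PP^5$ along the Veronese surface. The twisted quartic $C$ is a smooth hyperplane section of this surface, and the quadrics through $C$ are combinations of $2\times2$ minors. Hence,
$$
X=\{\mathrm{tr}(P_1M)=\mathrm{tr}(P_2N)=0\}\subset Z,
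$$
where $P_1$ and $P_2$ are symmetric. We may take $P_1=I$. The matrix $P_2$ is invertible, since otherwise the quadratic form $\mathrm{tr}(P_2\,\mathrm{adj}M)$ would have rank at most $4$. Change coordinates by a fourth root of $P_2$ that is a polynomial in $P_2$. This gives $P_1=P_2=P$, where $P$ is a polynomial in $P^2$. The involution $\jmath\colon(M,N)\mapsto(N,M)$ now acts on $X$ and exchanges the two extremal rays (for such involutions, compare \cite[\S~5.9]{Book} and \cite{Malbon}). So $\Aut(X)$ is generated by $\jmath$ and $\Aut(Q,C)$. The latter is the stabilizer in $\PGL_3$ of the two conics with matrices $P$ and $P^{-1}$.

Suppose that $P$ is not diagonalizable. Then the conics cannot be diagonalized simultaneously, so they have exactly one point of tangency $v$. This is an eigenvector of $P^2$, hence of $P$, so the common tangent line also has coordinates $v$. This flag defines the point $(v\,{}^tv,v\,{}^tv)\in X$, which is fixed by $\Aut(X)$.

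If $P$ is diagonalizable, an orthogonal change of coordinates gives $P=\diag(p_1,p_2,p_3)$. Then $\langle D,\jmath\rangle$ acts on $X$. The scheme $Q^D$ consists of the diagonal matrices on the line $\sum p_jm_j=0$ and on the conic $p_1m_2m_3+p_2m_1m_3+p_3m_1m_2=0$. It is smooth, so the intersection is transverse, and both of its points are invertible matrices. A point fixed by $\jmath$ would satisfy $m_1^2=m_2^2=m_3^2$, and the line would be tangent to the conic there. Hence, $\langle D,\jmath\rangle$ is pointless.

\subsection{Products of planes}

\begin{lemma}
\label{lemma:W}
Up to conjugation, a finite abelian subgroup $A\subset\Aut(W)$ equals $H$ or $\langle D,\iota\rangle$, or lies in the diagonal torus $T$, or lies in $\SO_2\times\langle\iota\rangle$. It is pointless exactly in the first two cases.
\end{lemma}

\begin{proof}
For $A\subset\PGL_3$, use Lemma~\ref{lemma:Heisenberg}. Otherwise, $A$ is generated by $A'=A\cap\PGL_3$ and a correlation, which is given by a non-degenerate bilinear form $\beta$. Its square is ${}^t\beta^{-1}\beta\in A'$. Each element of $A'$ has a unique lift of determinant $1$ that preserves $\beta$. So $A'$ acts linearly, with weights $(a,b,a+b)$ or $(0,\chi,-\chi)$. In the first case, $\beta$ is diagonal and $A=\langle D,\iota\rangle$. The involution $\iota$ fixes none of the six points of $W^D$.

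In the second case, there is an eigenbasis in which $\beta=x_0y_0+\mu x_1y_2+\mu^{-1}x_2y_1$. This is clear if $2\chi\ne0$. If $\chi$ has order $2$, the condition on the square shows that $\beta$ is symmetric or skew on the eigenspace of $\chi$. If $\chi=0$, then $\beta$ is symmetric. Thus, $A\subset\SO_2\times\langle\iota\rangle$, where $\iota$ is the polarity of $x_0^2+2x_1x_2$. This group fixes the two points $(v,v)$, where $v$ is an isotropic eigenvector of $\SO_2$.
\end{proof}

\case{Family \No 2.6(ii)}
The bundle $L=\mathcal{O}(1,1)$ is linearized for $\Aut(W)$. So we need only find when the last two cases of Lemma~\ref{lemma:W} give a group $B$ that is pointless on $S$. If $B\subset T$, the weights of $L$ at the six $T$-fixed points are the roots. By Lemma~\ref{lemma:count}, they must be non-zero, and their doubles must all equal the weight of $f$. This means that $B=D$ and $f$ is invariant.

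In the last case, let $\chi$ be the rotation character, and let $\eta\ne0$ be the sign of the swap. Every component of $W^B$ contains an $\SO_2$-fixed point, which is one of the two points $(v,v)$. The tangent weights there are $\pm\chi$, $\pm\chi+\eta$, $\pm2\chi+\eta$. So the condition is that these are non-zero and that $f$ has weight $4\chi=-4\chi$. If $\eta\notin\langle\chi\rangle$, we pass to the quotient by $2\chi$ and get $\langle\iota,r_2\rangle$. Otherwise, $\chi$ has order $8$ and $\eta=4\chi$, which gives $\langle\iota r_8\rangle$.

\case{Family \No 2.6(i)}
Sufficiency follows from Lemma~\ref{lemma:count}. Let $A$ be pointless. Since $-K_X=\mathcal{O}(1,1)$, the pairings of $A'$ on the two planes are inverse to each other. If they are non-trivial, then $A'=H$, acting by dual representations. So assume that they are trivial.

If $A=A'$, Lemma~\ref{lemma:count} shows that each plane has three distinct weights, which differ by elements of order $2$, and that $f$ has the weight of the $x_j^2y_k^2$. There are six differences, so reducing gives $M=(\ZZ/2)^2$ and $A=D$.

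If $A\ne A'$, then $A\subset T\times\langle\iota\rangle$, with weights $\chi_1=0,\chi_2,\chi_3$. By Lemma~\ref{lemma:count}, they are distinct on $A'$, and $f$ has weight $4\chi_j=0$. So $A$ is killed by $4$, and $f$ is invariant. If $A'$ is not cyclic, it contains $D$. Otherwise, $A'$ is conjugate to $\langle r_4\rangle$ and $A\simeq\ZZ/4\times\ZZ/2$. Then $A\setminus A'$ contains an involution, which we take as $\iota$.

\case{Family \No 2.24}
Write $X=\{\sum x_jq_j(y)=0\}$, and let $A$ be pointless. As $-K_X=\mathcal{O}(2,1)$, the actions on the two planes are both linear or both non-linear. In the linear case, Lemma~\ref{lemma:count} requires that $x_1y_1^2$ and $x_2y_1^2$ have equal weights and that $x_1$ and $x_2$ have distinct weights, which is absurd. So $H$ preserves the span of the $q_j$. This span then has a basis $\lambda y_j^2+\mu y_{j+1}y_{j+2}$. Conversely, $H$ acts on such a 3-fold and is pointless.

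\case{Family \No 3.7}
By Lemma~\ref{lemma:W}, $X$ fails if and only if $\langle D,\iota\rangle$ or $H$ preserves the elliptic curve $C$. In that case, $C$ is cut out on $W$ by two eigenforms. For $\langle D,\iota\rangle$, an eigenform is diagonal or proportional to $x_jy_k\pm x_ky_j$. If at most one pair $\{j,k\}$ occurs, say $\{1,2\}$, then $C$ contains the line $y_1=y_2=x_3=0$. If $\{1,2\}$ and $\{1,3\}$ occur, then $C$ contains the rational curve $W\cap\{x_1=y_1=0\}$. Both are impossible.

For $H$, the eigenforms are $x\cdot hy$ with $h\in H$. If the two matrices $h$ commute, they have a common eigenvector $v$, and $C$ contains the line $W\cap\{y=v\}$. So they do not commute. Up to order and scalars, they are conjugate to the two standard generators, which gives the stated curve.

\case{Family \No 3.13}
The stated 3-fold maps to $W$ equivariantly for $\langle D,\iota\rangle$, so it fails. For any member, the three bilinear forms are non-degenerate. Each projection to two of the planes is the blowup of $W$ along a curve that projects onto smooth conics \cite[\S~5.19]{Book}. Let $A$ be pointless, and let $A'$ be the subgroup that preserves all three factors. It acts faithfully on each plane and preserves a smooth conic, so it is cyclic or acts as $D$. In the second case, the three forms are invariant by taking determinants, hence diagonal. Rescaling the coordinates gives the stated equations.

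Suppose that $A'$ is cyclic. If $[A:A']\leqslant2$, then $A$ acts on one copy of $W$, and it has a fixed point by Lemma~\ref{lemma:W}. If $[A:A']=3$, write $A=A_3\times B$, where $A_3$ is the Sylow $3$-subgroup. Then $B$ is cyclic and acts trivially on $H^\ast(X)$, since $H^3(X)=0$. By the Lefschetz formula, $X^B$ has Euler number $8$, so $A_3$ has a fixed point on it. Both conclusions are contradictions.

\subsection{The last three families}

\case{Family \No 3.1}
Number the eight groups in the order of the statement. They satisfy the conditions of Lemma~\ref{lemma:cover} for $L=\mathcal{O}(1,1,1)$. Indeed, the first five are pointless on $S$ by Lemma~\ref{lemma:count}, and the last three are pointless on $(\PP^1)^3$.

Let $B$ be as in Lemma~\ref{lemma:cover}. Let $B'$ be the subgroup that preserves the factors, and let $\theta_j$ be the pairings on the factors. The polynomial $f$ involves two different powers of $z$. So if $(x,y,\lambda^2z)$ preserves $S$, then $\lambda^4=1$.

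Suppose that $B=B'$. If all $\theta_j$ are trivial, Lemma~\ref{lemma:count} shows that the weights of $x,y,z$ have order $2$ and that $f$ is invariant. They reduce to $(a,a,a)$ or $(a,b,a+b)$, which gives the first two groups. Otherwise, as $\theta_1\theta_2\theta_3=1$, we may assume that $\theta_1(g,h)=\theta_2(g,h)=-1$ and $\theta_3(g,h)=1$ for some $g,h$ of $2$-power order. Then $\langle g,h\rangle$ acts on the third factor through a cyclic group. Choosing generators one of which acts trivially there, we get the sixth group.

Suppose that $[B:B']=3$. Then $\theta_1^3=1$, so $B'$ is cyclic and $B\subset\CC^\ast\times\ZZ/3$. By Lemma~\ref{lemma:count}, we have $B'\ne1$, and $1$, $x^2y^2z^2$ and $f$ have the same weight. So $f$ is invariant and $B$ is killed by $6$. Either $B$ contains the first group, or it is the fifth.

Suppose that $B$ exchanges the first two factors, and let $B_1$ be the image of $B'$ on the first one. If $B_1$ is cyclic, then $B$ has a fixed point on the product of these two factors, so $\theta_3=1$. Let $x+y$, $x-y$, $z$ have weights $\chi$, $\chi+\eta$, $\delta$, where $\eta$ is the sign of the swap. By Lemma~\ref{lemma:count}, these weights are non-zero, $4\chi=2\delta=0$, and $f$ is invariant. Reduce with $R=\{\chi,\chi+\eta,\delta,\eta\}$. If $\chi$ has order $4$, then $M$ is cyclic, and we get the fourth group. Otherwise, $M=(\ZZ/2)^2$. Then $B$ is the third group if $\delta=\eta$, and $B'$ is the first group if $\delta\ne\eta$.

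It remains to consider $B_1=K$. Some $\sigma\in B$ acts on the first two factors as $(y,gx)$ with $g\in K$. If $g=1$, then $\theta_{\mathcal{O}(1,1,0)}=1$, so $\theta_3=1$, and $B$ contains the seventh group. Otherwise, we may assume that $gx=-x$. Take $h\in B'$ acting as $(x^{-1},y^{-1})$. Then $\theta_{\mathcal{O}(1,1,0)}(\sigma,h)=-1$, so $\theta_3(\sigma,h)=-1$, and $\langle\sigma,h\rangle$ is the eighth group.

\case{Family \No 3.2}
Let $\rho$ change the signs of $x_1,z_1$, and let $\sigma$ be given by $x_0\leftrightarrow x_1$, $z_0\leftrightarrow z_1$, $u\leftrightarrow v$. They preserve the stated equation and generate a group that is pointless on $\PP^1_z$.

Conversely, let $A$ be pointless. It acts on the $\PP^2$-bundle, and we choose $x_0,x_1$ to span an invariant subspace. Write the equation as
$$
F_0(x;u,v)+wF_1(x;z;u,v)+w^2F_2(z;u,v)=0.
$$
The irreducible form $F_0$ of degree $(2,1)$ defines a double cover $\PP^1_x\to\PP^1_{u,v}$, and $X\cap\{w=0\}\simeq\PP^1_x\times\PP^1_z$. So the pairing on $\PP^1_{u,v}$ is $\theta_x^2=1$. We have $h^0(L)=1$, and the $x_j$ are sections of $L\otimes\mathcal{O}(1,1)$, so $\theta_x=\theta_z$. This pairing is non-trivial, as $A$ is pointless on $\PP^1_x\times\PP^1_z$. Thus, $A$ acts on both lines through the same quotient $K$, which contains the involution of the double cover.

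We can therefore assume that $F_0=ux_0^2+vx_1^2$, that $A$ acts on $x,z,u,v$ through $\langle\rho,\sigma\rangle$, and that it acts on $w$ by a character $\chi$. The equation is then invariant. If $F_1\ne0$, then $\chi$ is a character of $K$. Changing the coordinates $z$ by an element of $K$ multiplies the action on $z$ by any prescribed character of $K$. Only the products $wz_j$ enter the equation, so we can make $\chi$ trivial. Invariance under $\rho$ and $\sigma$ gives the stated form.

If $F_1=0$, then $F_2$ is semi-invariant under $\rho$ and $\sigma$. It is not of the form $z_0z_1g_3(u,v)$, since $X$ would be singular at $x_0=x_1=z_0=g_3=0$. So $F_2=z_0^2g_3(u,v)\pm z_1^2g_3(v,u)$, and we rescale $z_1$.

\case{Family \No 3.3}
Let $Y$ be the quadric surface. For the stated equations, give $y$ the weights $(0,a,b)$. Give $x$ the weights $(0,a,b,0)$ if $q_4$ is diagonal, and $(0,a,b,a+b)$ otherwise. Both actions are pointless by Lemma~\ref{lemma:count}.

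Conversely, let $A$ be pointless. The pairings on $\PP^3$ and $\PP^2$ are inverse to each other and are killed by $4$ and $3$, so both actions are linear. Let $\chi_j$ be the weight of $y_j$. We normalize the weights on $\PP^3$ so that the equation of $Y$ has weight $0$.

Suppose that $Y^A\ne\varnothing$. By Lemma~\ref{lemma:count}, the $\chi_j$ are distinct with equal doubles, and $Y^A$ is finite with all its points of the same weight. A weight $\xi\ne-\xi$ would give fixed points of two different weights. So the equation of $Y$ is diagonal in an eigenbasis, and exactly two of the $x_j$ share a weight. The corresponding $q_j$ are diagonal, and the other two are multiples of distinct monomials $y_ky_l$.

Suppose that $Y^A=\varnothing$. Then the equation of $Y$ is again diagonal, and the weights of the $q_j$ are distinct and differ by elements of order $2$. The $q_j$ have no common zero, since $X$ would be singular over it. Hence, at least three of them are non-zero, each $y_k^2$ occurs in exactly one of them, and the $\chi_k$ are distinct. Moreover, $y_ky_l$ can occur only if $2\chi_k=2\chi_l$. According as the $2\chi_k$ take one, two or three values, the forms are, up to order and rescaling of the $y_k$,
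$$
(y_1^2+y_2^2+y_3^2,\ \lambda y_1y_2,\ \mu y_1y_3,\ \nu y_2y_3),\qquad (y_1^2+y_2^2,\ \lambda y_1y_2,\ 0,\ y_3^2),\qquad (y_1^2,\ y_2^2,\ 0,\ y_3^2).
$$
Rotating $(x_1,x_2)$ and $(y_1,y_2)$ by $\pi/4$ and rescaling turns the third case into the second. This completes the proof of the Main Theorem.

\section{Proof of Corollary\,A}
\label{section:corollary}

We start with the six exceptional families. A general member of each has the property listed in the Main Theorem:
\begin{itemize}
\item for \No 2.21, a general matrix $P$ is diagonalizable;
\item for \No 2.23, a general hyperplane section of $Q$ is smooth;
\item for \No 2.24, a general net of conics is the polar net of a smooth cubic, which has a Hesse form;
\item for \No 3.10, a general form $\beta$ can be diagonalized by $\mathrm{O}_2\times\mathrm{O}_2$;
\item for \No 3.12 and \No 4.13, cubic maps $\PP^1\to\PP^1$ have one modulus, and the maps $x(x^2+\lambda)/(\lambda x^2+1)$ have critical points $\lambda x^4+(3-\lambda^2)x^2+\lambda=0$ with non-constant cross-ratio.
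\end{itemize}
The family \No 2.23 has members whose curve lies on a quadric cone, and these satisfy \CA. The other five families have smooth members that are not K-polystable \cite{Book}, and such members satisfy \CA{} by the main result of \cite{NullA}.

Now we show that a general member of each of the other $32$ families does not fail. A general hypersurface of degree at least $3$ and dimension at least $2$ has no non-trivial projective automorphisms \cite{MatsumuraMonsky}. This covers \No 1.1, \No 1.2, \No 1.12, \No 1.13, \No 2.3 and \No 2.5. A general member of \No 1.6--\No 1.9 has trivial automorphism group \cite{DM}. A general member of \No 1.5 is not a double cover of $V_5$. A general net in \No 1.4 has smooth discriminant, so it is not block diagonal.

For a failing member of \No 2.7 or \No 2.12, the blown-up curve of genus $5$ or $3$ has a non-trivial automorphism. For \No 2.19, the curve of genus $2$ has a faithful action of $K$. General curves occur in these families and have no such automorphisms.

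For \No 2.10, \No 2.16 and \No 3.6, fix $V_4$, or $\PP^3$ with the elliptic quartic. Its automorphism group is finite. A general point is the only common point of the elliptic quartics, conics or lines through it. So no non-trivial automorphism preserves a general such curve.

For the remaining families, we compare an upper bound for the number of parameters in each listed equation with the dimension of the moduli \cite{Fanography}:
\begin{center}
\begin{tabular}{l|ccccccccccccc}
Family & 1.3 & 2.2 & 2.4 & 2.6(i) & 2.8 & 2.18 & 3.1 & 3.2 & 3.3 & 3.5 & 3.7 & 3.9 & 3.13\\ \hline
Parameters & 30 & 15 & 10 & 12 & 10 & 3 & 15 & 7 & 8 & 2 & 0 & 3 & 0\\
Moduli & 34 & 33 & 21 & 19 & 18 & 6 & 17 & 11 & 9 & 5 & 4 & 6 & 1
\end{tabular}
\end{center}
The bounds count coefficients, and rescalings are subtracted only for \No 2.18, \No 3.5 and \No 3.9. For \No 1.3, there are at most $7$ invariant quadratic monomials. The invariant cubic monomials comprise at most $12$ that involve a coordinate of weight $0$, at most $6$ other cubes, and at most $5$ square-free ones, each determined by any two of its factors. For \No 2.4, the pencil is determined by one cubic that is even in $(y_1,y_2)$. For \No 3.1, each group contains an element $(\zeta x,\zeta y,\zeta'z)$ with $\zeta\ne1$, whose eigenspaces have dimension at most $15$.

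Finally, a general member of \No 2.6 is of type (i), and the assertion for \No 3.4 follows from that for \No 2.18. Together with \cite{ACKM}, this proves Corollary\,A.

\appendix

\section{Two examples}
\label{section:examples}

Two of the groups proposed in the May 2025 version of \cite{ACKM} have fixed points. The group for \No 1.3 is cyclic, and the group for \No 4.7 lies in a torus of $\Aut(W)$. The statements made there about these families are nevertheless correct.

\begin{example}
Let $X=\{\lambda_1x_1y_1+\lambda_2x_2y_2+\lambda_3x_3y_3=\sum(x_j^3+y_j^3)=0\}\subset\PP^5$, where the $\lambda_j$ are general. By Bertini's theorem, $X$ is smooth away from the locus $x_1y_1=x_2y_2=x_3y_3=0$. On this locus, the differentials of the two equations are non-zero and involve disjoint sets of coordinates. So $X$ is a smooth member of the family \No 1.3. Give $x_j$ and $y_j$ the weights $s_j$ and $-s_j$, where $s_1,s_2,s_3$ is a basis of $(\ZZ/3)^3$. The Main Theorem shows that $X$ fails.
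\end{example}

\begin{example}
The smooth member of the family \No 4.7 is the blowup of $W$ along the curves $\{x_1=y_2=y_3=0\}$ and $\{y_1=x_2=x_3=0\}$. Their union is preserved by $\langle D,\iota\rangle$, which is pointless by Lemma~\ref{lemma:W}.
\end{example}

\end{document}
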